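\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\W}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\bG}{\overline{B}G}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Higher Flux Classes and Volume Preserving Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real cohomology class of a closed manifold $M$ defines, by
integration against the transverse volume form, a characteristic
class of volume preserving foliated $M$-products. We determine which
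of these classes vanish, for every $M$ of dimension at least three.
Apart from the top class of an even-dimensional homology sphere, they
are exactly those coming from classes which vanish on the stable frame
bundle. If the Pontryagin classes of $M$ are zero we also find all the
polynomial relations. In particular, the volume class of a hyperbolic
manifold is nonzero in the ordinary cohomology of the discrete group of
volume preserving diffeomorphisms, with the same exception, while the
volume class of a complex hyperbolic manifold is zero.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{md83} D.~McDuff studied a sequence of canonical cohomology
classes of the group of volume preserving diffeomorphisms of a
manifold, the first of which is the flux. She proved that the last
class of the sequence is nonzero for spheres of odd dimension and zero
for spheres of even dimension. Classes of the same kind were later
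obtained by M.~Brandenbursky and M.~Marcinkowski \cite{bm22, bm25} from
the construction of J.-M.~Gambaudo and \'E.~Ghys \cite{gg04}; the volume
class of a hyperbolic manifold is an example. All these classes are
given by simple integral formulas. To show that one of them is nonzero
on the discrete group, however, one has to produce flat bundles. Here we
decide which of the classes vanish, for every closed manifold of
dimension at least three.

Let $M$ be a closed connected oriented manifold of dimension $n\ge 3$,
and let $v$ be a volume form of total volume $1$, with cohomology class
$\mu$. Homology and cohomology have real coefficients unless others are
shown. Let $G$ be the identity component of the group of $C^\infty$
diffeomorphisms preserving $v$, and let $G^\delta$ be the same group made
discrete. The homotopy fiber $\bG$ of $BG^\delta\to BG$ classifies
\emph{foliated products}, i.e.\ flat $M$-bundles with holonomy in $G$
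together with a trivialization of the underlying $G$-bundle. On a flat
bundle the form $v$ extends to a closed $n$-form $\W$, the transverse
volume form of the horizontal foliation. We thus have a universal class
$\W\in H^n(\bG\times M)$.

Choose homogeneous bases $(a_i)$ and $(b_i)$ of $H^*(M;\Qb)$ with
$\langle b_ia_j,[M]\rangle=\delta_{ij}$ and $a_0=1$, and write
\begin{equation}\label{defc}
\W=\sum_i c(a_i)\times b_i .
\end{equation}
This defines a linear map $c:H^k(M)\to H^k(\bG)$, independent of the
bases. Up to sign $c(a)=\int_M \W\wedge a$. We have $c(1)=1$, and in
degree one $c$ is the flux. We call the classes $c(a)$ the \emph{higher
flux classes}. They are the components of the canonical classes of
\cite{md83}.

The answer involves two objects. The first is the stable frame bundle
$q:P\to M$, by which we mean the principal $SO(2n+1)$-bundle of oriented
orthonormal frames of $TM\oplus\Rb^{n+1}$. The kernel of $q^*$ contains
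the ideal generated by the Pontryagin classes of $M$.

The second is an ideal of universal relations. Let $\ca$ be the free
graded commutative algebra on the graded vector space $H^{>0}(M)$.
Denote by $[a]$ the generator corresponding to $a$, and set $[1]=1$. The
map $c$ extends to a homomorphism of algebras $c:\ca\to H^*(\bG)$. Define
$u\in\ca\otimes H^*(M)$ and $r_i\in \ca$ by
\begin{equation}\label{defu}
u=\sum_i [a_i]\otimes b_i,\qquad u^2=\sum_i r_i\otimes b_i ,
\end{equation}
and let $J\subset\ca$ be the ideal generated by the $r_i$. If $n$ is odd
then $J=0$.

\begin{thm}\label{main}
Let $M$ be a closed connected oriented manifold of dimension $n\ge3$.

\noindent a) Let $a\in H^k(M)$. Then $c(a)=0$ if and only if either
$q^*a=0$, or $k=n$ is even and $M$ is a real homology sphere.

\noindent b) In degrees less than $n$ the kernel of $c:\ca\to H^*(\bG)$
is the ideal generated by the elements $[a]$ with $q^*a=0$.

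\noindent c) If the real Pontryagin classes of $M$ vanish, the kernel of
$c:\ca\to H^*(\bG)$ equals $J$ in all degrees.
\end{thm}

If $M$ is aspherical and $\pi_1(M)$ has trivial center, every flat bundle
with holonomy in $G$ has a canonical fiber homotopy trivialization. The
formula \eqref{defc} then defines a homomorphism
$\widehat c:\ca\to H^*(BG^\delta)$ to the cohomology of the group itself.

\begin{thm}\label{asph}
Assume in addition that $M$ is aspherical and that $\pi_1(M)$ has trivial
center. Assume also that either the real Pontryagin classes of $M$
vanish, or $\pi_1(M)$ satisfies the Novikov conjecture. Then Theorem
\ref{main} holds with $\widehat c$ in place of $c$.
\end{thm}

Two examples show how the answer depends on the geometry. Let $M$ be
hyperbolic. Its Pontryagin forms vanish, so $\widehat c$ embeds $\ca/J$
in the cohomology of $G^\delta$. In particular the volume class
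$\widehat c(\mu)\in H^n(BG^\delta)$ is nonzero unless $M$ is a real
homology sphere of even dimension. By the Gauss--Bonnet formula this
exception can occur only when $4$ divides $n$. Now let $M$ be complex
hyperbolic, of complex dimension $m\ge2$ and with K\"ahler class $\omega$.
Then the kernel of $\widehat c$ on $H^*(M)$ is $\omega^2H^*(M)$. Hence
$\widehat c(a)=0$ for every class $a$ of degree at least $m+2$, and the
volume class is zero.

The vanishing statements follow from the identity $\W^2=0$ and from a
form of Bott's vanishing theorem \cite{bott70}, which also underlies
S.~Hurder's invariants of measured foliations \cite{hu83}. Most of the
work goes into the nonvanishing. By a theorem of McDuff \cite{md82}, $\bG$
has the homology of a space $\cs$ of sections of a fibration over $M$. The
fiber $F$ is a classifying space of Haefliger, and we use no information
on its homotopy groups above dimension $n$. We construct the vertical
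arrows in the diagram
\begin{equation}
\xymatrix{
 & S^{k_1}\times\dots\times S^{k_m}\ar[d] & \Map_1(M,S^n_{\Qb})\ar[d]\\
\bG\ar[r] & \cs\ar[r] & \cs_{\Qb}}
\end{equation}
in which the horizontal arrows are isomorphisms in real cohomology and
$\Map_1$ denotes maps of degree one. The first vertical arrow exists for
every $M$ when $\sum k_l<n$. It is obtained by modifying a section along
framed submanifolds. The second exists when the Pontryagin classes
vanish. If $\chi(M)\ne0$ its construction meets an obstruction in
$\pi_{2n-1}(F)\otimes\Qb$. We show that the obstruction is zero by means
of a foliation on a torus bundle over a product of arithmetic surfaces,
together with a rescaling of its transverse volume.

We note that for parallelizable $M$ the nonvanishing below the top degree
follows at once from the results of Haefliger and McDuff recalled in
\ref{recall}. For surfaces the classes and their relations were studied by
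D.~Kotschick and S.~Morita \cite{km07}. In \cite{bm25} the volume class is
shown to be nonzero in \emph{bounded} cohomology for hyperbolic surfaces
and for certain hyperbolic $3$-manifolds. Bounded classes in all degrees
are constructed in \cite{br26}. A related nonvanishing question for the
ordinary cohomology of $G^\delta$, with $M$ a hyperbolic $3$-manifold, is
raised in \cite[\S6.1]{no26}. To our knowledge no criterion valid for all
manifolds was known.

Section \ref{vanishing} contains the vanishing statements. Section
\ref{framed} treats degrees less than $n$. In Section \ref{top} we
remove the obstruction just mentioned and finish the proof of Theorem
\ref{main}. Theorem \ref{asph} and the two examples are the subject of
Section \ref{aspherical}.

\section{Vanishing of the Flux Classes}\label{vanishing}

We prove a vanishing statement for a single flat bundle in \ref{koszul},
in a form which will serve both theorems. In \ref{universal} we apply it
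to foliated products and examine the ideal $J$.

\subsection{}\label{koszul}
Fix a connection on $TM$ and let $p_i$ be its Pontryagin forms. Write
$A^*$ for the de Rham complex, and consider the differential graded
algebra
\begin{equation}\label{kos}
A^*(M)\otimes\Lambda(y_1,\dots,y_n),\qquad \deg y_i=4i-1,\quad dy_i=p_i .
\end{equation}
By the theorem of Chevalley and Koszul, see \cite{ghv}, the map $q^*$
extends to a quasi-isomorphism from \eqref{kos} to $A^*(P)$. Thus a closed
form on $M$ becomes exact on $P$ if and only if it is exact in
\eqref{kos}.

\begin{prop}\label{bott}
Let $E\to B$ be a flat $M$-bundle with holonomy in $G$ over a closed
manifold, with vertical tangent bundle $T^vE$. Let $\varphi:E\to M$ be a
map such that $p_i(T^vE)=\varphi^*p_i(M)$ in $H^*(E)$ for all $i$. If
$a\in H^*(M)$ satisfies $q^*a=0$, then $\varphi^*a\cup\W=0$.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is smooth. The bundle $T^vE$ is the normal
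bundle of the horizontal foliation. Choose a Bott connection on it and
let $p_i'$ be its Pontryagin forms. The curvature of this connection has
entries in the ideal of forms generated by the conormal bundle
\cite{bott70}. Since $\W$ is a section of the top exterior power of the
conormal bundle, it annihilates this ideal. Hence $p_i'\wedge\W=0$ for
$i\ge1$.

By the assumption there are forms $h_i$ on $E$ with
$dh_i=\varphi^*p_i-p_i'$. Define a map from \eqref{kos} to $A^{*+n}(E)$ by
\[
\xi\, y_{i_1}\cdots y_{i_s}\mapsto
\varphi^*\xi\wedge h_{i_1}\wedge\dots\wedge h_{i_s}\wedge\W .
\]
It commutes with the differentials, because $d\W=0$ and
$p_i'\wedge\W=0$. A form representing $a$ is exact in \eqref{kos}, so its
image is exact.
\end{proof}

\subsection{}\label{universal}
We will use several times a consequence of Serre's theorem \cite{serre53}
on the finiteness of the stable stems. The real homology of any space is
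spanned by the images of fundamental classes of closed stably
parallelizable manifolds.

\begin{cor}\label{easy}
The kernel of $c$ contains $J$ and all the elements $[a]$ with $q^*a=0$.
\end{cor}

\begin{proof}
It is enough to check this after pulling back to a closed oriented
manifold $B$, i.e.\ on a foliated product $E\cong B\times M$. There
$\W\wedge\W=0$, and by \eqref{defc} and \eqref{defu} this means that
$c(r_i)=0$ for all $i$. The projection $\varphi:E\to M$ satisfies
$T^vE\cong\varphi^*TM$, so Proposition \ref{bott} gives the second
assertion.
\end{proof}

\begin{lemma}\label{ideal}
The ideal $J$ is zero in degrees less than $n$. It contains $[\mu]$ if and
only if $n$ is even and $M$ is a real homology sphere.
\end{lemma}

\begin{proof}
If $n$ is odd then $u^2=0$. Let $n$ be even. The degree of $r_i$ is
$n+\deg a_i$, so $J$ vanishes below degree $n$ and is spanned in degree
$n$ by
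\[
r_0=2[\mu]+\sum\pm\langle b_ib_j,[M]\rangle\,[a_i][a_j].
\]
The sum is over the pairs for which both $\deg a_i$ and $\deg a_j$ lie
strictly between $0$ and $n$. The summands of $u$ have even degree and
commute, so the terms $(i,j)$ and $(j,i)$ are equal. If $b_ib_j\ne0$ then
$[a_i][a_j]\neq0$, since for $i=j$ the degree has to be even. By
Poincar\'e duality the sum is therefore zero exactly when $H^k(M)=0$ for
$0<k<n$.
\end{proof}

\section{Spaces of Sections and Framed Cycles}\label{framed}

We begin in \ref{recall} with the results of Haefliger and McDuff which
replace $\bG$ by a space of sections. In \ref{tube} we construct families
of sections out of framed submanifolds, and in \ref{low} we use them to
prove Theorem \ref{main} b).

\subsection{}\label{recall}
Let $\G$ be the \'etale groupoid of germs of diffeomorphisms of $\Rb^n$
preserving $dx_1\wedge\dots\wedge dx_n$. This invariant form defines a
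class $\W\in H^n(B\G)$. For a foliation with a transverse volume form, the
classifying map pulls $\W$ back to the class of that form. The normal
bundle gives a map
\[
\nu:B\G\to BSL(n,\Rb)\simeq BSO(n).
\]
We turn $\nu$ into a fibration and denote its fiber by $F$.

Let $\tau:M\to BSO(n)$ classify $TM$. The foliation of $M$ by points, with
transverse volume form $v$, defines a lift $s_0:M\to B\G$ of $\tau$, and
$s_0^*\W=\mu$. Lifts of $\tau$ are the same as sections of the induced
fibration over $M$. Let $\cs$ be the component of $s_0$ in the space of
all lifts.

\begin{thm}[Haefliger \cite{ha70, ha71}, McDuff \cite{md82}]\label{hm}
a) The space $F$ is $(n-1)$-connected, and evaluation of $\W$ gives an
isomorphism $\pi_n(F)\to\Rb$.

\noindent b) There is a map $\bG\to\cs$ which induces an isomorphism in
integral homology. Its composition with the evaluation map,
$\bG\times M\to\cs\times M\to B\G$, classifies the horizontal foliation.
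\end{thm}

Part a) is due to Haefliger and is recalled in \cite{md82}. Part b) is the
main theorem of \cite{md82} in the case of a closed manifold.

For a map $Y\to\cs$ we denote by $\W_Y\in H^n(Y\times M)$ the pull-back of
$\W$ by $Y\times M\to B\G$. Expanding $\W_{\cs}$ as in \eqref{defc} we get a
homomorphism $\ca\to H^*(\cs)$. By Theorem \ref{hm} b) it is identified with
$c$, and we denote it by the same letter. To show that $c(f)\neq0$ it is
thus enough to find a map $Y\to\cs$ for which the pull-back of $c(f)$ is
nonzero.

\subsection{}\label{tube}
The following construction is of the Pontryagin--Thom type.

\begin{lemma}\label{pt}
Let $Y$ and $N_1,\dots,N_s$ be closed connected oriented stably
parallelizable manifolds of the same dimension $d<n$. Let
$(f_j,g_j):N_j\to Y\times P$ be maps, and assume that some point $y_0\in Y$
is not in the image of any $f_j$. Let $\theta_j\in H^n(Y\times M)$ be the
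Poincar\'e dual of $(f_j,qg_j)_*[N_j]$. Then for any real numbers $t_j$
there is a map $Y\to\cs$ with
\[
\W_Y=1\times\mu+\sum_j t_j\theta_j .
\]
\end{lemma}

\begin{proof}
Put $N=\coprod N_j$. Since $2d<d+n$, the maps $(f_j,qg_j)$ can be deformed
to an embedding of $N$ in $(Y\setminus\{y_0\})\times M$. The pull-back of
$TM$ to $N$ is stably trivial, because the map to $M$ lifts to $P$. Hence
the normal bundle of $N$ is stably trivial as well. Both bundles have rank
$n>\dim N$, so both are trivial. Let $U\cong N\times D^n$ be a closed
tubular neighborhood of $N$, disjoint from $\{y_0\}\times M$.

The map $\tau\circ\pr_M$ is null-homotopic on $U$. A null-homotopy gives a
fiber homotopy equivalence from $U\times F$ to the fibration induced over
$U$. It turns maps $U\to F$ into lifts over $U$, every lift is homotopic to
one of this form, and the pull-backs of $\W$ correspond. In particular
$s_0\circ\pr_M$ is represented over $U$ by a map $U\to F$. This map is
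null-homotopic, since $\dim N<n$ and $F$ is $(n-1)$-connected. By the
homotopy extension property $s_0\circ\pr_M$ is homotopic, as a lift and
relative to $\{y_0\}\times M$, to a lift $s_1$ which over $U$ comes from the
constant map to the base point of $F$.

Define a new lift $s$ as follows. Outside $U$ it equals $s_1$. Over
$N_j\times D^n$ it comes from the composition
\[
N_j\times D^n\to D^n/\partial D^n\to F,
\]
where the last map has $\W$-period $t_j$. Such a map exists by Theorem
\ref{hm} a). The lifts $s$ and $s_1$ agree outside the interior of $U$, so
$s^*\W-s_1^*\W$ is the image of a difference class in $H^n(U,\partial U)$.
This group has a basis formed by the Thom classes of the $N_j$. Restricting
to a disc $\{x\}\times D^n$, suitably oriented, we see that the
coefficient of the $j$-th Thom class is $t_j$. Hence
$s^*\W=1\times\mu+\sum t_j\theta_j$. Finally, $s$ equals $s_0$ on
$\{y_0\}\times M$ and $Y$ is connected, so $s$ is a map from $Y$ to the
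component $\cs$.
\end{proof}

\begin{prop}\label{spheres}
Let $k_1,\dots,k_m$ be positive integers with $\sum k_l<n$, and let
$w_l\in H_{k_l}(P)$. Put $Y=S^{k_1}\times\dots\times S^{k_m}$ and let
$x_l\in H^{k_l}(Y)$ be the generator coming from the $l$-th factor. There is
a map $Y\to\cs$ which, for every $a\in H^{>0}(M)$, pulls $c(a)$ back to
\[
\sum_l\langle q^*a,w_l\rangle\,x_l .
\]
\end{prop}

\begin{proof}
Write each $w_l$ as a real linear combination of classes $g_*[N']$, where
$N'$ is a closed connected stably parallelizable manifold of dimension
$k_l$ and $g:N'\to P$. For each term take
$N=N'\times\prod_{j\ne l}S^{k_j}$. Map it to $P$ by $g$. Map it to $Y$ by a
constant $z_l$ in the $l$-th factor and by the identity in the others. A
point $y_0$ whose $l$-th coordinate differs from $z_l$ for every $l$ is not
in any of the images. The corresponding class $\theta$ is the product of
$\pm x_l$ with the Poincar\'e dual of $q_*g_*[N']$. With suitable $t_j$,
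Lemma \ref{pt} therefore gives
\[
\W_Y=1\times\mu+\sum_l x_l\times\beta_l,\qquad
\langle\beta_la,[M]\rangle=\langle q^*a,w_l\rangle .
\]
It remains to compare this with \eqref{defc}.
\end{proof}

\subsection{}\label{low}
We can now treat the degrees less than $n$.

\begin{proof}[Proof of Theorem \ref{main} b)]
Let $I$ be the ideal generated by the $[a]$ with $q^*a=0$. By Corollary
\ref{easy} we have $c(I)=0$. Choose homogeneous classes $e_i\in H^{>0}(M)$
such that the $q^*e_i$ form a basis of $q^*H^{>0}(M)$. Then $\ca/I$ is the
free graded commutative algebra on the $[e_i]$.

Let $f\in\ca/I$ be a nonzero element of degree $d$, $0<d<n$, and let
$[e_{i_1}]\cdots[e_{i_m}]$ be a monomial occurring in $f$. Apply Proposition
\ref{spheres} with $k_l=\deg e_{i_l}$ and with classes $w_l$ such that
$\langle q^*e_i,w_l\rangle=\delta_{i\,i_l}$. Then $c(e_i)$ pulls back to the
sum of those $x_l$ for which $i_l=i$. The chosen monomial pulls back to a
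nonzero multiple of $x_1\cdots x_m$. In any other monomial of degree $d$
some $[e_i]$ occurs more often than in the chosen one. Such a monomial pulls
back to zero, because $x_l^2=0$. Hence $c(f)\ne0$.
\end{proof}

The case $m=1$ of Proposition \ref{spheres} also determines the periods.
Indeed, together with Corollary \ref{easy} and Theorem \ref{hm} b) it gives
the following.

\begin{cor}
For $0<k<n$ the image of the homomorphism $H_k(\bG;\Zb)\to H_k(M;\Rb)$ dual
to $c$ is the subspace $q_*H_k(P;\Rb)$.
\end{cor}

\section{The Euler Class and a Whitehead Product}\label{top}

Throughout \ref{rational}--\ref{realize} we assume that the real Pontryagin
classes of $M$ vanish. In \ref{rational} we reduce the rationalized
fibration to one over a sphere. In \ref{white} we prove that a certain
Whitehead product in its total space is zero, and in \ref{realize} we deduce
that $\W^2=0$ is the only constraint on the class $\W$. The proof of Theorem
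\ref{main} is completed in \ref{end}.

\subsection{}\label{rational}
The spaces $F$, $B\G$ and $BSO(n)$ are simply connected. Rationalizing $\nu$
we obtain a fibration $B\G_\Qb\to BSO(n)_\Qb$ with fiber $F_\Qb$. The class
$\W$ comes from $B\G_\Qb$. Let $\cs_\Qb$ be the component of $s_0$ in the
space of lifts of $M\to BSO(n)_\Qb$ to $B\G_\Qb$.

We use the following theorem of J.~M.~M{\o}ller \cite{mo87}. For a
fibration with simply connected fiber over a finite complex, every
component of the space of sections is nilpotent, and fiberwise
rationalization induces its rationalization. Thus $\cs\to\cs_\Qb$ is an
isomorphism in real cohomology. To detect the classes $c(f)$ we may
therefore use maps $Y\to\cs_\Qb$.

The space $BSO(n)_\Qb$ is a product of Eilenberg--MacLane spaces. The factors
correspond to the Pontryagin classes $p_i$ with $i<n/2$ and, if $n$ is even,
to the Euler class. Let $\kappa:M\to S^n_\Qb$ be a map of degree one. Let
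$w:S^n_\Qb\to BSO(n)_\Qb$ be the map with zero Pontryagin classes and with
Euler number $\chi(M)$. If $\chi(M)=0$, in particular if $n$ is odd, we take
$w$ to be constant. By our assumption the map $M\to BSO(n)_\Qb$ is homotopic
to $w\kappa$. Let
\[
F_\Qb\to X\xrightarrow{\ \rho\ } S^n_\Qb
\]
be the fibration induced by $w$. Up to homotopy equivalence, $\cs_\Qb$ is a
component of the space of lifts of $\kappa$ to $X$.

The space $X$ is rational and $(n-1)$-connected. It carries the class $\W$
and the pull-back $\ve\in H^n(X;\Qb)$ of the generator of
$H^n(S^n_\Qb;\Qb)$. Since $\pi_{n+1}(S^n_\Qb)=0$, Theorem \ref{hm} a) and
the homotopy sequence of $\rho$ show that
\begin{equation}\label{pin}
(\ve,\W):\pi_n(X)=H_n(X;\Qb)\longrightarrow\Qb\oplus\Rb
\end{equation}
is an isomorphism. Denote by $\sigma$ the element corresponding to $(1,0)$,
and by $\iota_t$ the element corresponding to $(0,t)$.

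\subsection{}\label{white}
We first construct a foliation for which the product of the Euler class and
the transverse volume class is nonzero.

\begin{lemma}\label{kuga}
Let $n$ be even. There is a closed manifold $Z$ with a foliation of
codimension $n$, having a closed transverse volume form $\W_Z$, with the
following properties. The normal bundle is pulled back from an oriented
bundle with zero real Pontryagin classes over a closed oriented
$n$-manifold. Its Euler class $e$ satisfies $e\cup\W_Z\ne0$ in $H^{2n}(Z)$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be an order in a quaternion division algebra over $\Qb$
which splits over $\Rb$. Then $\mathcal O$ is a lattice in $M_2(\Rb)$. Its
elements of norm one form a discrete cocompact subgroup of $SL(2,\Rb)$, see
\cite[Ch.~5]{katok}. Let $\Lambda$ be a torsion free subgroup of finite
index in this group, and let $\Sigma=\Lambda\backslash\mathbb{H}^2$. The
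group $\Lambda$ acts on the torus $M_2(\Rb)/\mathcal O$ by left
multiplication. Put
\[
Z_1=\Lambda\backslash\left(\mathbb{H}^2\times M_2(\Rb)/\mathcal O\right).
\]
Let $x',x''\in\Rb^2$ be the columns of a matrix. The area forms
$\W'=dx_1'\wedge dx_2'$ and $\W''=dx_1''\wedge dx_2''$ descend to closed forms
on $Z_1$. The equation $x'=\mathrm{const}$ defines a foliation of codimension
$2$ with transverse volume form $\W'$. Its normal bundle is pulled back from
the flat bundle $V=\Lambda\backslash(\mathbb{H}^2\times\Rb^2)$ over $\Sigma$.
The projectivization of $V$ is isomorphic to the unit tangent bundle of
$\Sigma$, so the Euler number of $V$ is $\pm\chi(\Sigma)/2\neq0$. The integral
of $\W'\wedge\W''$ over a fiber of $Z_1\to\Sigma$ is the volume of the torus,
up to sign. Hence
\[
\langle e(V)\cup\W'\cup\W'',[Z_1]\rangle\ne0 .
\]

Take $Z=Z_1^{n/2}$ with the product foliation. The normal bundle comes from
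the bundle $V\times\dots\times V$ over $\Sigma^{n/2}$. Its total Pontryagin
class is $1$, since $e(V)^2=0$. The product of $e\cup\W_Z$ with the forms
$\W''$ of all the factors has nonzero integral.
\end{proof}

We also need a standard property of Whitehead products. Let $T$ be an
$(n-1)$-connected space with $n$ even, and identify $\pi_n(T)\otimes\Qb$ with
$H_n(T;\Qb)$. Let $z\in H_{2n}(T;\Qb)$, and let $\sum z_i'\otimes z_i''$ be
the component of bidegree $(n,n)$ of its image under the diagonal map. Then
\begin{equation}\label{wh}
\sum_i[z_i',z_i'']=0\quad\text{in }\pi_{2n-1}(T)\otimes\Qb .
\end{equation}
To see this we may replace $T$ by a finite $(n-1)$-connected complex carrying
$z$. For a generator $g$ of degree $2n-1$ of the minimal model, $dg$ is a
quadratic expression in the generators of degree $n$. It is dual to the
Whitehead product, see \cite[Prop.~13.16]{fht}. The value of $g$ on the left
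hand side of \eqref{wh} is therefore $\pm2\langle dg,z\rangle=0$.

\begin{prop}\label{zero}
The Whitehead product $[\sigma,\iota_1]\in\pi_{2n-1}(X)$ is zero.
\end{prop}

\begin{proof}
If $\chi(M)=0$ then $X=S^n_\Qb\times F_\Qb$, and $\sigma$ and $\iota_1$ come
from different factors. So we assume that $\chi(M)\ne0$, and hence that $n$
is even.

Let $Z$ be as in Lemma \ref{kuga}. For $\lambda>0$ the foliation of $Z$, with
the transverse volume form $\lambda\W_Z$, defines a map $Z\to B\G$. The normal
bundle has zero Pontryagin classes and comes from an $n$-manifold. Hence the
composition $Z\to BSO(n)_\Qb$ factors, up to homotopy, through $w$. We obtain
a map $f_\lambda:Z\to X$ with
\[
f_\lambda^*\ve=e/\chi(M),\qquad f_\lambda^*\W=\lambda\W_Z .
\]
Choose $z\in H_{2n}(Z;\Qb)$ such that
$r=\langle e\cup\W_Z,z\rangle/\chi(M)$ is positive. Let
$\sum z_i'\otimes z_i''$ be the component of bidegree $(n,n)$ of the diagonal
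of $z$, and put $t_i'=\langle\W_Z,z_i'\rangle$,
$t_i''=\langle\W_Z,z_i''\rangle$. We have $e^2=0$. So by \eqref{pin} the
corresponding component for $f_{\lambda*}z$ is
\[
\sigma\otimes\iota_{\lambda r}+\iota_{\lambda r}\otimes\sigma
+\sum_i\iota_{\lambda t_i'}\otimes\iota_{\lambda t_i''},
\]
where the tensor products are over $\Qb$. Now \eqref{wh} gives, for every
$\lambda>0$,
\begin{equation}\label{scale}
2[\sigma,\iota_{\lambda r}]+\sum_i[\iota_{\lambda t_i'},\iota_{\lambda t_i''}]=0 .
\end{equation}
The element $\iota_t$ is additive in $t$. When $\lambda$ is replaced by
$2\lambda$, the first term of \eqref{scale} is therefore multiplied by $2$ and
the sum by $4$. As $\pi_{2n-1}(X)$ is a rational vector space, both are zero.
It remains to take $\lambda=1/r$.
\end{proof}

\subsection{}\label{realize}
We now realize a prescribed class as $\W_Y$.

\begin{prop}\label{real}
Let $Y$ be a connected CW complex with base point $y_0$. Let
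$\eta\in H^n(Y\times M;\Qb)$ be a class which restricts to $\mu$ on
$\{y_0\}\times M$ and satisfies $\eta^2=0$. Then there is a map
$Y\to\cs_\Qb$ with $\W_Y=\eta$.
\end{prop}

\begin{proof}
By Proposition \ref{zero} the map $\sigma\vee\iota_1$ extends to
$S^n\times S^n$. Since $X$ is rational, we get a map
\[
m:S^n_\Qb\times S^n_\Qb\to X .
\]
The class $m^*\W$ is the generator coming from the second factor. The maps
$\rho m$ and $\pr_1$ are homotopic on $S^n\vee S^n$, and
$\pi_{2n}(S^n_\Qb)=0$, so they are homotopic. By the homotopy lifting property
we may assume that $\rho m=\pr_1$. Then for every $g:M\to S^n_\Qb$ the map
$m(\kappa,g)$ is a lift of $\kappa$.

Suppose that $g$ has degree one. Then $m(\kappa,g)$ and $s_0$ both pull $\W$
back to $\mu$. The fiber $F_\Qb$ is $(n-1)$-connected and $\dim M=n$, so the
only obstruction to a homotopy between two lifts is their difference class in
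$H^n(M;\pi_n(F_\Qb))$. Under the isomorphism $\W:\pi_n(F_\Qb)\to\Rb$ this
class is the difference of the pull-backs of $\W$. Hence $m(\kappa,g)$ lies in
the component of $s_0$. We have obtained a map
$\Map_1(M,S^n_\Qb)\to\cs_\Qb$.

The space $S^n_\Qb$ is $K(\Qb,n)$ for odd $n$. For even $n$ it is the homotopy
fiber of the squaring map $K(\Qb,n)\to K(\Qb,2n)$. In both cases the condition
$\eta^2=0$ provides a map $Y\times M\to S^n_\Qb$ which pulls the generator back
to $\eta$. It has degree one on $\{y_0\}\times M$, so it is a map
$Y\to\Map_1(M,S^n_\Qb)$. The composition with the map to $\cs_\Qb$ has the
required property.
\end{proof}

\subsection{}\label{end}
The two remaining parts of the main theorem now follow.

\begin{proof}[Proof of Theorem \ref{main} c)]
We know from Corollary \ref{easy} that $c(J)=0$. Put
\[
K=\prod_{k=1}^nK(H_k(M;\Qb),k).
\]
Then $H^*(K)=\ca$, and $u$ is a rational class in $H^n(K\times M)$ which
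restricts to $\mu$ on $M$. If $n$ is odd let $Y=K$. If $n$ is even let $Y$ be
the homotopy fiber of the map $K\to\prod_iK(\Qb,\deg r_i)$ which classifies the
$r_i$. In both cases $Y$ is connected and the pull-back $\eta$ of $u$ to
$Y\times M$ has square zero. By Proposition \ref{real} there is a map
$Y\to\cs_\Qb$ with $\W_Y=\eta$. Comparing \eqref{defc} with \eqref{defu}, we
see that the composition of $c$ with the pull-back to $Y$ is the natural map
$\ca=H^*(K)\to H^*(Y)$.

It is enough to show that the kernel of this map is $J$. For odd $n$ there is
nothing to prove. For even $n$ the map $Y\to K$ is a principal fibration whose
fiber is a product of Eilenberg--MacLane spaces. By the Hirsch lemma, see
\cite{gm}, $H^*(Y)$ is the cohomology of $\ca\otimes\Lambda(\zeta_i)$, where
$\Lambda(\zeta_i)$ is free graded commutative, $d\ca=0$ and $d\zeta_i=r_i$. The
differential lowers the word length in the $\zeta_i$ by exactly one. So an
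element of $\ca$ is exact if and only if it has the form
$d\left(\sum f_i\zeta_i\right)$ with $f_i\in\ca$, i.e.\ if and only if it lies
in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Under either of the two conditions $c(a)=0$, by Corollary \ref{easy} and Lemma
\ref{ideal}. Conversely, let $q^*a\ne0$. If $k<n$ then $c(a)\ne0$ by part b).
Let $k=n$, so that we may take $a=\mu$. If some real Pontryagin class of $M$
were nonzero, $\mu$ would be a multiple of it by Poincar\'e duality, and we
would have $q^*\mu=0$. So part c) applies, and $c(\mu)=0$ only if $[\mu]\in J$.
By Lemma \ref{ideal} this forces $M$ to be a real homology sphere of even
dimension.
\end{proof}

\section{Aspherical Manifolds}\label{aspherical}

In this section $M$ is aspherical and $\pi=\pi_1(M)$ has trivial center. We
define $\widehat c$ and prove Theorem \ref{asph} in \ref{group}. In
\ref{examples} we return to the examples of the introduction.

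\subsection{}\label{group}
The identity component of the space of self-homotopy equivalences of $M$ is an
Eilenberg--MacLane space $K(C,1)$, where $C$ is the center of $\pi$
\cite{go65}. In our case it is weakly contractible. Let
$\mathbb{E}=EG^\delta\times_{G^\delta}M$ be the universal flat bundle. It
follows that there is a fiber homotopy equivalence
\[
(\pr,\varphi):\mathbb{E}\to BG^\delta\times M
\]
which is homotopic to the identity on a fiber, and that it is unique up to
homotopy. We use it to regard $\W$ as a class on $BG^\delta\times M$, and
define $\widehat c:\ca\to H^*(BG^\delta)$ by the formula \eqref{defc}. By
uniqueness, the pull-back of $\varphi$ to $\bG\times M$ is homotopic to the
projection onto $M$. Hence $\widehat c$ pulls back to $c$, and
\begin{equation}\label{incl}
\ker\widehat c\subset\ker c .
\end{equation}

We use the Novikov conjecture for $\pi$ in the following form. Let
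$h:W'\to W$ be an orientation preserving homotopy equivalence of closed
oriented manifolds, $g:W\to B\pi$ a map, and $a\in H^*(B\pi)$. Then
\[
\langle L(W')\,h^*g^*a,[W']\rangle=\langle L(W)\,g^*a,[W]\rangle ,
\]
where $L$ is the Hirzebruch class. The conjecture holds when $M$ has
nonpositive sectional curvature \cite{ka88}. The next lemma is of a known kind,
compare \cite{hllr}; we include the short proof.

\begin{lemma}\label{nov}
If $\pi$ satisfies the Novikov conjecture, then
$p_i(T^v\mathbb E)=\varphi^*p_i(M)$ in $H^*(\mathbb E)$ for all $i$.
\end{lemma}

\begin{proof}
It is enough to show that $L(T^v\mathbb E)=\varphi^*L(M)$. The homology of
$\mathbb E\simeq BG^\delta\times M$ is spanned by the classes
$[B]\times(a\cap[M])$, where $a\in H^*(M)$ and $B\to BG^\delta$ is a map from a
closed stably parallelizable manifold. Let $E\to B$ be the induced flat bundle.
We have to prove that
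\[
\langle L(T^vE)\,\varphi^*a,[E]\rangle=\langle\varphi^*(L(M)\,a),[E]\rangle .
\]
Since $B$ is stably parallelizable, $L(T^vE)=L(E)$ and
$L(B\times M)=1\times L(M)$. The required equality is now the Novikov conjecture
for the homotopy equivalence $(\pr,\varphi):E\to B\times M$ and the projection
$B\times M\to M=B\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asph}]
In view of \eqref{incl} and Theorem \ref{main}, we only need to show that
$\widehat c$ vanishes on $J$ and on the elements $[a]$ with $q^*a=0$. As
before, this can be checked on flat bundles over closed manifolds. The first
assertion follows from $\W\wedge\W=0$. If the Pontryagin classes of $M$ vanish,
the generators $y_i$ of \eqref{kos} can be modified to become closed. Then $q^*$
is injective and the second assertion is empty. If $\pi$ satisfies the Novikov
conjecture, the second assertion follows from Lemma \ref{nov} and Proposition
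\ref{bott}.
\end{proof}

\subsection{}\label{examples}
Let $M$ be hyperbolic. Every $f\in G$ has a canonical lift $\tilde f$ to
$\mathbb H^n$, obtained by lifting an isotopy, and $\tilde f$ commutes with
$\pi$. Over the simplex $(f_0,\dots,f_k)$ of $EG^\delta$ we can define $\varphi$
at $x\in M$ by projecting to $M$ the straight simplex
\[
\Delta(x)=\left[\tilde f_0^{-1}\tilde x,\dots,\tilde f_k^{-1}\tilde x\right],
\]
where $\tilde x$ is any lift of $x$. Let $\alpha$ be a closed $k$-form
representing $a$, with lift $\tilde\alpha$. Then $\widehat c(a)$ is represented,
up to sign, by the homogeneous cocycle
\begin{equation}\label{cocycle}
(f_0,\dots,f_k)\mapsto\int_M\left(\int_{\Delta(x)}\tilde\alpha\right)v(x).
\end{equation}
Use a bounded fundamental domain to move the vertices of $\Delta(x)$ into a
fixed orbit of $\pi$. This changes \eqref{cocycle} by a coboundary, and the
result is the cocycle of \cite{bm22, bm25}. So $\widehat c(\mu)$ is, up to a
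nonzero factor, the image in ordinary cohomology of the volume class of
\cite{bm25}.

\begin{cor}
Let $M$ be a closed connected oriented manifold of dimension $n\ge3$.

\noindent a) If $M$ is hyperbolic, then $\ker\widehat c=J$. The volume class
$\widehat c(\mu)\in H^n(BG^\delta)$ is nonzero unless $n$ is even and $M$ is a
real homology sphere.

\noindent b) If $M$ is complex hyperbolic, of complex dimension $m\geq2$ and
with K\"ahler class $\omega$, then the kernel of $\widehat c$ on $H^*(M)$ is
$\omega^2H^*(M)$. It contains $H^k(M)$ for all $k\ge m+2$.
\end{cor}

\begin{proof}
In both cases $M$ is negatively curved, so Theorem \ref{asph} applies. In the
case a) the Pontryagin forms vanish, and the statement follows from Lemma
\ref{ideal}.

In the case b) denote the K\"ahler form by $\omega$ as well. The total
Pontryagin form is $(1+t^2\omega^2)^{m+1}$ for a constant $t\ne0$. Subtracting
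from $y_i$ a multiple of $\omega^{2i-2}y_1$, we can make the generators $y_i$ of
\eqref{kos} closed for $i\ge2$, while $dy_1$ is a nonzero multiple of
$\omega^2$. Hence $\ker q^*=\omega^2H^*(M)$. The manifold $M$ is not a homology
sphere, since $\omega\neq0$. The last assertion follows from the hard Lefschetz
theorem.
\end{proof}

\begin{rem}
Theorem \ref{main} decides the vanishing of every individual class $c(a)$. One
case of the multiplicative problem is not covered. If some Pontryagin class of
$M$ is nonzero, we do not know whether in degrees $n$ and higher the kernel of
$c:\ca\to H^*(\bG)$ is generated by the relations of Corollary \ref{easy}.
\end{rem}

\end{document}
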